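# Meta-Kernelization without Finding the Modulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** A well-structured modulator to a graph class $\mathcal H$ consists of a few vertex sets, each of small rank-width and with a simple neighborhood, whose deletion leaves a graph in $\mathcal H$. Eiben, Ganian and Szeider showed that polynomial kernels for MSO-definable problems can be lifted from ordinary modulators to well-structured ones. Their theorem assumes that the sets are split-modules and that a near-optimal well-structured modulator can be found in polynomial time.

We show that (i) the second assumption is unnecessary for every hereditary MSO-definable class $\mathcal H$, (ii) split-modules can be replaced by sets of any constant cut-rank, and (iii) MSO-definability can be relaxed to being finite-state. The proof rests on a new decomposition theorem. In polynomial time, any graph can be partitioned into sets of cut-rank at most $r$ and rank-width at most $c+5r^2$, so that *every* set of cut-rank at most $r$ and rank-width at most $c$ meets at most $8^{r^2}$ parts. The exponent is optimal up to a constant factor. As an application, we obtain kernels with linearly many vertices on classes of bounded merge-width, and almost linearly many on all monadically dependent classes, parameterized by well-structured modulators to bounded shrub-depth.

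## 1 Introduction

A kernelization shrinks an instance, in polynomial time, to an equivalent one whose size is bounded in terms of a parameter. Meta-kernelization theorems provide such algorithms for whole families of problems. The classical ones concern sparse graphs and work by replacing *protrusions*, which are subgraphs of small treewidth with a small boundary [2, 18].

A second line of work uses structural parameters. Gajarský et al. [12] parameterize by the size of a *modulator* (a deletion set) to bounded treedepth. They obtain linear kernels on classes of bounded expansion and almost linear kernels on nowhere dense classes. Ganian, Slivovsky and Szeider [15] parameterize by the number of modules of bounded rank-width needed to partition the graph.

Eiben, Ganian and Szeider [10] combined these ideas. Their *well-structure number* $\mathit{wsn}^{\mathcal H}_c$ is the least number of split-modules of rank-width at most $c$ whose deletion leaves a graph in $\mathcal H$. Their main theorem gives a polynomial kernel for an MSO-definable problem parameterized by $\mathit{wsn}^{\mathcal H}_c$ under two conditions:

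1. the problem has a polynomial kernel parameterized by the size of a modulator to $\mathcal H$, and
2. well-structured modulators to $\mathcal H$ can be approximated in polynomial time.

The first condition is necessary. They verify the second for forests and for classes with finitely many forbidden induced subgraphs. They close by asking for further approximation methods and for an extension to finite-state problems, and they note that cuts of constant cut-rank could replace splits if the resulting modulators could be found. We are not aware of later work that settles these points, and we address all three.

In Section 3 we define the parameter $\mathit{wsn}^{\mathcal H}_{r,c}$, which allows sets of cut-rank up to $r$. It never exceeds $\mathit{wsn}^{\mathcal H}_c$ and can be arbitrarily smaller already for $r=2$. Section 4 treats the easy case in which a modulator is known.

The difficulty lies in not knowing it. On graphs of rank-width at least $c+2$, the maximal split-modules of rank-width at most $c$ partition the vertex set [11], and the algorithms of [10] rely on this. For larger cut-rank, maximal sets may overlap. Section 5 supplies a substitute: one partition which approximates all sets of small cut-rank and small rank-width at once (Theorem 2).

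Section 6 contains our main result, Theorem 3. **For every hereditary finite-state class $\mathcal H$, Condition 1 alone yields a kernel parameterized by $\mathit{wsn}^{\mathcal H}_{r,c}$, with only a constant-factor loss in the parameter.** This covers all hereditary MSO-definable classes, and hence every target class used in [10]. The algorithm never looks for a modulator. It shrinks every part of the partition, and an unknown well-structured modulator thereby turns into a small ordinary one. We then reduce the approximation of well-structured modulators to that of ordinary modulators, and we extend both kernelization applications of [10].

Two of our tools come from earlier work. The digraphs of Section 5.1 are a linear-algebraic form of the description of low-rank sets by Bojańczyk et al. [3]; see also Oum and Sokołowski [22]. The well-linked sets of Section 5.2 go back to Robertson and Seymour [23], and we use them as Korhonen [19] does. The closest relative of Theorem 2 that we know is due to Bertram et al. [1], who maintain approximately optimal protrusion decompositions of topological-minor-free graphs by merging well-linked sets. Theorem 2 concerns cut-rank, holds for all graphs, and gives a guarantee for each individual set.

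## 2 Preliminaries

### 2.1 Graphs

Graphs are finite, simple and undirected, and may be empty. The input graph is $G$, its vertex set is $V$, and $n=|V|$. We write $[m]=\{1,\dots,m\}$. A class is *hereditary* if it is nonempty and closed under induced subgraphs. The class containing only the empty graph is $\mathcal Z$. Hidden constants may depend on all fixed integers and classes, and $O(k)$ stands for $O(k+1)$.

### 2.2 Cut-Rank and Rank-Width

All linear algebra is over $\mathbb F_2$. Let $M$ be the adjacency matrix of $G$. The *cut-rank* $\rho(X)$ of $X\subseteq V$ is the rank of the submatrix $M[X,V\setminus X]$. It is symmetric and submodular [21], so

$$\rho(X\cup Y)+\rho(X\cap Y)\le\rho(X)+\rho(Y),\tag{1}$$
$$\rho(X\setminus Y)+\rho(Y\setminus X)\le\rho(X)+\rho(Y).\tag{2}$$

In particular, $X\cup Y$, $X\cap Y$ and $X\setminus Y$ have cut-rank at most $\rho(X)+\rho(Y)$.

A *rank-decomposition* is a subcubic tree whose leaves are the vertices of the graph. Its width is the largest cut-rank of a bipartition displayed by a tree edge, and the *rank-width* $\mathit{rw}$ is the least possible width. Graphs with at most one vertex have rank-width $0$. Deleting a vertex lowers rank-width by $0$ or $1$, subdividing an edge does not lower it, and it exceeds treewidth by at most $1$ (see [21]). The rank-width of a set $X$ means $\mathit{rw}(G[X])$.

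**Fact 1** ([17]). *For fixed $c$, one can find a rank-decomposition of width at most $c$, or decide that none exists, in time $O(n^3)$.*

Call a set $X$ *$w$-branched* if $\rho(X)\le w$ and either $|X|\le1$ or $X$ is the disjoint union of two nonempty $w$-branched sets. Here all cut-ranks are taken in $G$.

**Observation 1.**

- (a) *A $w$-branched set has rank-width at most $w$.*
- (b) *Every set $X$ is $(\mathit{rw}(G[X])+\rho(X))$-branched.*
- (c) *If $X_1,\dots,X_m$ are disjoint and $w$-branched, and $\rho(X_1\cup\dots\cup X_i)\le w$ for all $i$, then their union is $w$-branched.*

*Proof.* For $Z\subseteq X$ we have $\rho_{G[X]}(Z)\le\rho(Z)\le\rho_{G[X]}(Z)+\rho(X)$. This gives (a), and it gives (b) once we root an optimal rank-decomposition of $G[X]$. Part (c) follows by induction on $m$. ∎

### 2.3 Kernels and Modulators

We identify a decision problem on graphs with its class $\Pi$ of yes-instances. A *kernel of size $s(G)$* for $\Pi$ on a class $\mathcal K$ is a polynomial-time algorithm that maps each $G\in\mathcal K$ to an equivalent instance of $\Pi$ of size at most $s(G)$. For a *bikernel*, the output may be an instance of another fixed problem.

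A *modulator* to $\mathcal H$ is a set $X$ with $G-X\in\mathcal H$, and $\mathit{mod}^{\mathcal H}(G)$ is the least size of one. As in [10], no modulator is supplied with the input.

### 2.4 Logic and Finite-State Classes

An *$r$-labelled graph* is a graph $A$ with a map $\alpha_A\colon V(A)\to\mathbb F_2^r$. The graph $A\otimes B$ arises from the disjoint union of $A$ and $B$ by joining $u\in V(A)$ to $v\in V(B)$ whenever $\alpha_A(u)^{\top}\alpha_B(v)=1$.

For a class $\mathcal C$, write $A\equiv_{\mathcal C,r}A'$ if
$$A\otimes B\in\mathcal C\iff A'\otimes B\in\mathcal C\qquad\text{for all $r$-labelled graphs } B.$$
The class $\mathcal C$ is *finite-state* if $\equiv_{\mathcal C,r}$ has finitely many equivalence classes for every $r$.

MSO denotes monadic second-order logic with quantification over vertices and vertex sets. CMSO adds predicates for the cardinality of a set modulo constants.

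**Fact 2** ([6, 13]). *Every CMSO-definable class is finite-state.*

**Fact 3** ([13], with Fact 1). *Membership in a fixed finite-state class can be decided in polynomial time on graphs of bounded rank-width.*

Examples of hereditary MSO-definable classes are all minor-closed classes, all classes with finitely many forbidden induced subgraphs, and the bipartite, chordal, interval and perfect graphs.

## 3 $(k,r,c)$-Well-Structured Modulators

Throughout, $r,c\ge1$ are constants.

**Definition 1.** An *$(r,c)$-piece* is a vertex set of cut-rank at most $r$ and rank-width at most $c$. A *$(k,r,c)$-well-structured modulator* to $\mathcal H$ is a family of at most $k$ disjoint $(r,c)$-pieces whose union is a modulator to $\mathcal H$. For hereditary $\mathcal H$, the least such $k$ is denoted by $\mathit{wsn}^{\mathcal H}_{r,c}(G)$.

The parameter $\mathit{wsn}^{\mathcal H}_c$ of [10] is obtained by using split-modules in place of sets of cut-rank at most $r$. A *split-module* is $\emptyset$, $V$, or a subset $X$ of a component such that the edges leaving $X$ form a complete bipartite graph.

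**Proposition 1.** *For hereditary $\mathcal H$ we have $\mathit{wsn}^{\mathcal H}_{r,c}\le \mathit{wsn}^{\mathcal H}_c\le \mathit{mod}^{\mathcal H}$. If $\mathcal H$ does not contain all paths, then for every $c$ there is a family of graphs on which $\mathit{wsn}^{\mathcal H}_{2,1}$ is bounded and $\mathit{wsn}^{\mathcal H}_c$ is not.*

*Proof.* Singletons are split-modules, and split-modules have cut-rank at most $1$. This proves the inequalities.

Fix a 2-connected graph $J$ of rank-width at least $c+2$, and obtain $G_L$ by subdividing each edge $L\ge1$ times. The original vertices and the subdividing paths partition $G_L$ into $|V(J)|+|E(J)|$ many $(2,1)$-pieces.

Since $G_L$ is 2-connected and has no 4-cycle, each split-module has at most one vertex or omits at most one vertex. Those of the second kind have rank-width above $c$. Hence $\mathit{wsn}^{\mathcal H}_c(G_L)=\mathit{mod}^{\mathcal H}(G_L)$, which tends to infinity with $L$. ∎

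## 4 A Case Study: Known Modulators

We begin with a version of the replacement technique of [2, 10, 15] that handles many pieces simultaneously. For sets $P_1,\dots,P_m$ and $I\subseteq[m]$, write $P_I=\bigcup_{i\in I}P_i$.

**Lemma 1.** *Fix $r$, $w$ and a finite family $\mathfrak F$ of finite-state classes. There are a constant $s$ and a polynomial-time algorithm with the following behavior. Given $G$, a partition $P_1,\dots,P_m$ of $V$ into $(r,w)$-pieces, and $J\subseteq[m]$, it computes a graph $G'$ partitioned into possibly empty sets $P'_1,\dots,P'_m$ such that*

1. *$|P'_i|\le s$ for all $i\in J$, and $G'-P'_J=G-P_J$;*
2. *for all $I\subseteq[m]$ and $\mathcal C\in\mathfrak F$, we have $G-P_I\in\mathcal C$ if and only if $G'-P'_I\in\mathcal C$.*

*Proof.* Let $R_i\subseteq P_i$ index a row basis of $M[P_i,V\setminus P_i]$. Label each $u\in P_i$ by the coordinate vector $\alpha(u)$ of its row in this basis, and call the resulting labelled graph $A_i$. For $i\ne j$ let $N_{ij}=M[R_i,R_j]$. Pad all vectors and matrices with zeros to dimension $r$. Expanding first in the basis $R_i$ and then in $R_j$ gives
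$$M[u,v]=\alpha(u)^\top N_{ij}\,\alpha(v)\qquad(u\in P_i,\ v\in P_j,\ i\neq j).$$

For any $r$-labelled graphs $B_1,\dots,B_m$, let $N(B_1,\dots,B_m)$ be their disjoint union with edges added between distinct $B_i$ and $B_j$ by this formula. Thus $G=N(A_1,\dots,A_m)$. For each $i$, the graph $N(B_1,\dots,B_m)$ equals $B_i\otimes B$ for a labelled graph $B$ that does not depend on $B_i$: a vertex $v$ of $B_j$ receives the label $N_{ij}\alpha(v)$. Hence exchanging one argument for an $\equiv_{\mathcal C,r}$-equivalent one preserves membership in $\mathcal C$.

Let $\equiv$ be the common refinement of the relations $\equiv_{\mathcal C,r}$ for $\mathcal C\in\mathfrak F$. It has finitely many classes. Fix a representative of each, and let $s$ be their largest order. For any two distinct representatives, also fix a class $\mathcal C\in\mathfrak F$ and a labelled graph $B$ that distinguish them. The $\equiv$-class of $A_i$ is determined by the answers to these finitely many tests "$A_i\otimes B\in\mathcal C$?". Each tested graph has rank-width at most $w+|V(B)|$, so Fact 3 applies.

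Let $A'_i$ be the representative of $A_i$ for $i\in J$, and let $A'_i=A_i$ otherwise. Put $G'=N(A'_1,\dots,A'_m)$ and $P'_i=V(A'_i)$. Item 1 is clear. For item 2, set the arguments indexed by $I$ to the empty graph and exchange the others one at a time. ∎

**Theorem 1.** *Let $\Pi$ and $\mathcal K$ be finite-state, let $\mathcal H$ be any class, and let $p$ be non-decreasing. Suppose that $\Pi$ has a (bi)kernel of size $p(\mathit{mod}^{\mathcal H}(G))$ on $\mathcal K$, and that a $(g(G),r,c)$-well-structured modulator to $\mathcal H$ can be found in polynomial time. Then $\Pi$ has a (bi)kernel of size $p(O(g(G)))$ on $\mathcal K$.*

*Proof.* Extend the modulator to a partition by adding singletons. Apply Lemma 1 with $\mathfrak F=\{\Pi,\mathcal K\}$ and with $J$ indexing the pieces of the modulator. Then $G'$ is an equivalent instance in $\mathcal K$, and $P'_J$ is a modulator to $\mathcal H$ of size at most $s\cdot g(G)$. Run the assumed (bi)kernel on $G'$. ∎

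For split-modules and MSO-definable $\Pi$, this is the main theorem of [10], with the constant factor made explicit. It remains to do without the modulator.

## 5 Finding a Universal Partition

This section proves the following decomposition theorem.

**Theorem 2.** *For fixed $r,c\ge1$, there is an algorithm that, given any graph $G$, computes in time $O(n^{O(r)})$ a partition of $V$ into $(r,c+5r^2)$-pieces such that every $(r,c)$-piece of $G$ meets at most $8^{r^2}$ parts.*

### 5.1 Finding Pieces via Anchors

An *anchor of order $j\ge0$* is a pair $(S,T)$ of disjoint $j$-element vertex sets such that $M[S,T]$ is invertible. It *anchors* $X$ if $S\subseteq X\subseteq V\setminus T$. Every set of cut-rank $j$ is anchored by some anchor of order $j$.

Given an anchor, define
$$\beta(u,v)=M[u,T]\;M[S,T]^{-1}\,M[S,v],$$
with $\beta=0$ if $j=0$. Let $D_{S,T}$ be the digraph on $V$ that has an arc from $u$ to $v\ne u$ whenever $M[u,v]\ne\beta(u,v)$. No arc starts in $S$ and no arc ends in $T$. A set is *closed* if no arc leaves it.

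**Lemma 2.** *If $(S,T)$ has order $j$ and anchors $X$, then $\rho(X)\ge j$, with equality if and only if $X$ is closed in $D_{S,T}$.*

*Proof.* The matrix $M[X,V\setminus X]$ contains $M[S,T]$. So its rank is at least $j$, with equality exactly when each row is a combination of the rows indexed by $S$. The columns indexed by $T$ force the coefficients for row $u$ to be $M[u,T]M[S,T]^{-1}$. Equality therefore means that $M[u,v]=\beta(u,v)$ for all $u\in X$ and $v\notin X$. ∎

**Lemma 3.** *Fix $b$. Given an anchor $(S,T)$ of order $j$, one can compute in polynomial time a set $X^b_{S,T}$ anchored by $(S,T)$, of cut-rank $j$ and rank-width at most $b+2j$. It contains every set that is anchored by $(S,T)$ and has cut-rank $j$ and rank-width at most $b$.*

*Proof.* Each vertex of $S\cup T$ forms a strong component of $D_{S,T}$ by itself. Call a strong component *bad* if it lies in $T$ or has rank-width above $b$ in $G$. Let $X$ be the set of vertices from which no bad component is reachable. It is computable by Fact 1. It is closed, contains $S$ and avoids $T$, so $\rho(X)=j$.

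Any set $Y$ as in the statement is closed by Lemma 2. It is thus a union of strong components, none of which is bad. Hence $Y\subseteq X$.

List the strong components within $X$ so that arcs between them point backwards and the vertices of $S$ come first. Each prefix of the list is either a subset of $S$ or a closed set anchored by $(S,T)$, so it has cut-rank at most $j$. Each component is a difference of two prefixes, so it has cut-rank at most $2j$. By Observation 1, each component is $(b+2j)$-branched, and so is $X$. We take $X^b_{S,T}=X$. ∎

### 5.2 Well-Linked Sets

A set $P$ is *well-linked* if every $A\subseteq P$ satisfies $\rho(A)\ge\rho(P)$ or $\rho(P\setminus A)\ge\rho(P)$. Singletons are well-linked. The next lemma adapts an argument from [19] to cut-rank.

**Lemma 4.** *Let $\mathcal Q$ be a family of disjoint well-linked sets whose union $U$ satisfies $\rho(U)\le r$. In time $O(n^{O(r)})$ one can partition $U$ into at most $2^{\rho(U)}$ well-linked sets, each of which is a union of members of $\mathcal Q$ and has cut-rank at most $\rho(U)$.*

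*Proof.* Call a bipartition $(A,B)$ of $U$ *reducing* if $\rho(A),\rho(B)<\rho(U)$. Suppose that one exists and splits some $Q\in\mathcal Q$. As $Q$ is well-linked, we may assume $\rho(Q\cap A)\ge\rho(Q)$. Then (1) gives $\rho(A\cup Q)\le\rho(A)$. Since $Q\setminus B=Q\cap A$, inequality (2) gives $\rho(B\setminus Q)\le\rho(B)$. So $(A\cup Q,B\setminus Q)$ is reducing and splits fewer members. Consequently, either $U$ is well-linked or some reducing bipartition splits no member of $\mathcal Q$.

To find such a bipartition, try all pairs of anchors of order less than $\rho(U)$. By Lemma 2, we need $A$ to be anchored and closed for the first anchor, $B$ to be anchored and closed for the second, and no member of $\mathcal Q$ to be split. These conditions form a 2-SAT instance in the variables "$v\in A$" for $v\in U$.

If there is no solution, return $U$. Otherwise recurse on $A$ and $B$. The recursion has depth at most $\rho(U)$. ∎

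### 5.3 The Algorithm

*Proof of Theorem 2.* Put $w=c+5r^2$ and $b_j=c+2r(r-j)$ for $0\le j\le r$. Then
$$b_j\ge c,\qquad b_j+2j\le c+2r^2,\qquad b_j+2j\le b_a\ \text{ for } a<j.$$

We start with the partition of $V$ into singletons and run *stages* $j=0,1,\dots,r$ in this order. In stage $j$ we perform the following steps for each anchor $(S,T)$ of order $j$.

- **I.** Compute $X=X^{b_j}_{S,T}$ by Lemma 3.
- **II.** Call a current part $P$ that meets $X$ *heavy* if $\rho(P\cap X)\ge\rho(P)$, and *light* otherwise.
- **III.** Apply Lemma 4 to the family of heavy parts, and replace them by the resulting sets.

There are $O(n^{2r})$ iterations, and the partition only ever becomes coarser. We maintain this invariant:

> In stage $j$, every part is well-linked, is $w$-branched, and has cut-rank at most $\max(j,1)$.

It holds initially. Consider one iteration.

**Claim 1.** *Every set obtained from $X$ by adding some heavy parts and removing some light parts has cut-rank at most $j$.*

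We treat the parts one at a time. Let $Z$ be the current set and $P$ the next part, so that $Z\cap P=X\cap P$. If $P$ is heavy, then (1) gives $\rho(Z\cup P)\le\rho(Z)$. If $P$ is light, then $\rho(P\setminus Z)\ge\rho(P)$ by well-linkedness, and (2) gives $\rho(Z\setminus P)\le\rho(Z)$. This proves Claim 1.

In particular, the union of all heavy parts has cut-rank at most $j$. So Step III is applicable, and it creates at most $2^j$ well-linked parts of cut-rank at most $j$. The next claim completes the proof of the invariant.

**Claim 2.** *Every part $Q$ created in Step III is $w$-branched.*

Among the old parts contained in $Q$, let $E_1,\dots,E_e$ be those meeting $S$, so $e\le r$. Let $P_1,\dots,P_m$ be the others, and let $Q_0$ be their union. Each set $Q_0\cup E_1\cup\dots\cup E_i$ with $0\le i\le e$ arises from $Q$ by removing at most $r$ old parts. It therefore has cut-rank at most $r+r^2$. We apply Observation 1(c) to the list
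$$Q_0\cap X,\quad P_1\setminus X,\ \dots,\ P_m\setminus X,\quad E_1,\ \dots,\ E_e.$$

Its first $m+1$ prefixes have the form $Q_0\cap(X\cup P_1\cup\dots\cup P_i)$. By Claim 1 they have cut-rank at most $2r+r^2\le w$. The remaining prefixes were bounded above. We now check that each entry is $w$-branched.

- The set $Q_0\cap X$ has rank-width at most $c+2r^2$ and cut-rank at most $2r+r^2$, so Observation 1(b) applies.
- The sets $E_i$ are $w$-branched by the invariant.
- For any $Z\subseteq P_i$, the set $X\setminus Z$ is anchored by $(S,T)$. Hence $\rho(X\setminus Z)\ge j=\rho(X)$, and (2) gives $\rho(Z\setminus X)\le\rho(Z)$. By induction on $|Z|$, if $Z$ is $w$-branched then so is $Z\setminus X$. Taking $Z=P_i$ shows that $P_i\setminus X$ is $w$-branched.

This proves Claim 2.

**Claim 3.** *After Step III, the set $X$ meets at most $8^{j^2}$ parts.*

We use induction on $j$. Stage $0$ has a single iteration, in which all parts are singletons. Every part meeting $X$ is then heavy, and Step III creates at most one part.

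Let $j\ge1$. By the induction hypothesis, Lemma 3 and the fact that the partition only becomes coarser, we have:

> $(*)$ A set of cut-rank $a<j$ and rank-width at most $b_a$ meets at most $8^{a^2}$ current parts.

The set $X$ meets at most $2^j$ newly created parts, and at most $j$ light parts intersect $S$. It remains to count the family $\mathcal L$ of light parts that avoid $S$.

For $P\in\mathcal L$ put $A_P=P\cap X$. Both $X$ and $X\setminus P$ are anchored by $(S,T)$ and have cut-rank at most $j$, the latter by Claim 1. By Lemma 2, both are closed. So for all $v\in A_P$,
$$M[u,v]=\begin{cases}\beta(u,v)&\text{if }u\in X\setminus P,\\ \beta(v,u)&\text{if }u\notin X.\end{cases}\tag{3}$$

Define $\sigma(v)=(M[v,S],M[v,T])\in\mathbb F_2^{2j}$. Then $\beta(u,v)=\gamma(\sigma(u),\sigma(v))$ for the bilinear form
$$\gamma\big((s,t),(s',t')\big)=t\,M[S,T]^{-1}s'^{\top}.$$
Let $W_P$ be the span of $\sigma(A_P)$. Since $A_P$ avoids $S\cup T$ and $P$ is light,
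$$\dim W_P\le\rho(A_P)<\rho(P)\le j.$$

*Parts with the same subspace.* Fix a subspace $W$ of dimension $a<j$. Let $Y$ be the union of the sets $A_P$ over all $P\in\mathcal L$ with $W_P=W$. By (3), for each $u\notin Y$, the entry $M[u,v]$ is a linear function of $\sigma(v)\in W$ as $v$ ranges over $Y$. Hence $\rho(Y)\le a$. Moreover, $Y\subseteq X$ has rank-width at most $b_j+2j\le b_{\rho(Y)}$. By $(*)$, at most $8^{a^2}$ parts $P\in\mathcal L$ have $W_P=W$.

*The subspaces that occur.* Call $W$ *repeated* if it equals $W_P$ for at least two parts $P\in\mathcal L$. Every $W_P$ is spanned by $j-1$ vectors of $\mathbb F_2^{2j}$. So at most $2^{2j(j-1)}$ parts have a subspace that is not repeated.

For the repeated subspaces, consider the form $\omega(x,y)=\gamma(x,y)+\gamma(y,x)$. It is non-degenerate because $M[S,T]$ is invertible. Let $P\ne P'$ be in $\mathcal L$, and let $u\in A_P$ and $v\in A_{P'}$. By (3),
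$$\beta(u,v)=M[u,v]=M[v,u]=\beta(v,u).$$
Thus $\omega$ vanishes on $W_P\times W_{P'}$. It follows that $\omega$ vanishes identically on the sum $W^*$ of all repeated subspaces, and so $\dim W^*\le j$. An $a$-dimensional subspace of $\mathbb F_2^j$ is the kernel of a $(j-a)\times j$ matrix. Hence at most $2^{j(j-a)}$ repeated subspaces have dimension $a$.

Altogether, the number of parts meeting $X$ is at most
$$2^j+j+2^{2j(j-1)}+\sum_{a=0}^{j-1}2^{j(j-a)}\,8^{a^2}.$$
The first three terms add up to at most $\frac12 8^{j^2}$: their sum is $4$ for $j=1$, and each is at most $4^{j^2}$ for $j\ge2$. Since $j(j-a)+3a^2\le3j^2-2j(j-a)$, the last sum is at most $8^{j^2}\sum_{i\ge1}4^{-i}=\frac13 8^{j^2}$. This proves Claim 3.

By the invariant and Observation 1(a), the final parts are $(r,w)$-pieces. An $(r,c)$-piece of cut-rank $j$ is contained in one of the sets $X$ processed in stage $j$, because $c\le b_j$. By Claim 3, it meets at most $8^{j^2}\le8^{r^2}$ final parts. ∎

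### 5.4 A Lower Bound

The bound $2^{O(r^2)}$ cannot be improved, even if the parts may be far more complex.

**Proposition 2.** *For all $r\ge2$ and all $r',c'$ there is a graph such that, for every partition of its vertices into $(r',c')$-pieces, some $(r,1)$-piece meets at least $2^{\lfloor r^2/4\rfloor}$ parts.*

*Proof.* Let $h=\lfloor r/2\rfloor$, let $d$ be large, and let $E=\mathbb F_2^d$. Put a graph on $E$ in which every set of at least half the vertices has rank-width above $c'$. A random graph will do, since only $2^{O(m\log m)}$ graphs on $m$ given vertices have rank-width at most $c'$. For each $h$-dimensional subspace $W\subseteq E$, add a clique $K_W=\{(W,x):x\in W\}$. Join $(W,x)$ to $z\in E$ whenever $x^\top z=1$.

Let $P$ be a part. It omits more than half of $E$, so $E\setminus P$ spans $E$. Hence the vectors $x$ with $(W,x)\in P$ span a space of dimension at most $r'$, and $P$ contains at most $2^{r'^2}$ of the cliques entirely. It splits at most $r'$ cliques, since split cliques yield an identity submatrix of $M[P,V\setminus P]$. So $P$ meets at most $\Delta=2^{r'^2}+r'$ cliques.

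Say that $W\ne W'$ *collide* if $(W,0)$ and $(W',0)$ lie in the same part. Each $W$ collides with fewer than $\Delta$ subspaces. Choose an $r$-dimensional subspace $U\subseteq E$ uniformly at random. It has some fixed number $q\ge2^{h(r-h)}=2^{\lfloor r^2/4\rfloor}$ of $h$-dimensional subspaces. For $W'\neq W$,
$$\Pr[W'\subseteq U\mid W\subseteq U]\le\frac{2^r-2^h}{2^d-2^h}.$$
The expected number of collisions inside $U$ is therefore at most $q\Delta2^r/(2^d-2^h)$, which is below $1$ for large $d$. For a choice of $U$ without collisions, $\bigcup_{W\subseteq U}K_W$ is an $(r,1)$-piece that meets at least $q$ parts. ∎

## 6 Applications of the Universal Partition

We can now prove the main result.

**Theorem 3.** *Let $r,c\ge1$, and let $\Pi$, $\mathcal K$ and $\mathcal H$ be finite-state classes (for instance, CMSO-definable ones), with $\mathcal H$ hereditary. There are a constant $C$ and a polynomial-time algorithm that maps every graph $G$ to a graph $G'$ such that*
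$$G\in\Pi\iff G'\in\Pi,\qquad G\in\mathcal K\iff G'\in\mathcal K,\qquad \mathit{mod}^{\mathcal H}(G')\le C\cdot \mathit{wsn}^{\mathcal H}_{r,c}(G).$$
*Consequently, if $p$ is non-decreasing and $\Pi$ has a (bi)kernel of size $p(\mathit{mod}^{\mathcal H}(G))$ on $\mathcal K$, then it has one of size $p(C\cdot \mathit{wsn}^{\mathcal H}_{r,c}(G))$ on $\mathcal K$.*

*Proof.* Compute the partition $P_1,\dots,P_m$ of Theorem 2. Apply Lemma 1 with $\mathfrak F=\{\Pi,\mathcal K,\mathcal H\}$ and $J=[m]$. Item 2 of the lemma with $I=\emptyset$ gives the two equivalences.

Let $X_1,\dots,X_k$ be an optimal well-structured modulator, so $k=\mathit{wsn}^{\mathcal H}_{r,c}(G)$. Let $I$ index the parts that meet some $X_i$. By Theorem 2, $|I|\le8^{r^2}k$. As $\mathcal H$ is hereditary, $G-P_I\in\mathcal H$, and so $G'-P'_I\in\mathcal H$ by Lemma 1. Since $|P'_I|\le s|I|$, we may take $C=8^{r^2}s$.

For the last statement, run the assumed (bi)kernel on $G'$. ∎

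By Proposition 1, the converse also holds. So under the hypotheses of Theorem 3, a polynomial (or linear) kernel exists for the parameter $\mathit{wsn}^{\mathcal H}_{r,c}$ **if and only if** one exists for $\mathit{mod}^{\mathcal H}$. The same reduction shows that fixed-parameter tractability is equivalent for the two parameters.

We note three limitations. First, as is usual for protrusion replacement, the algorithm has finitely many representatives built in. Second, for classes $\mathcal H$ that are not finite-state we have only Theorem 1, which still needs a modulator. Third, the theorem does not extend to MSO optimization problems: the counterexample in [10] uses the finite-state class of graphs of maximum degree at most $4$.

### 6.1 Applications of Theorem 3

Although Theorem 3 does not need well-structured modulators, its proof shows how to approximate them.

**Theorem 4.** *Let $\mathcal H$ be hereditary and finite-state, and let $q$ be non-decreasing. Suppose that a modulator to $\mathcal H$ of size at most $q(\mathit{mod}^{\mathcal H}(G))$ can be found in polynomial time. Then a $(k,r,c+5r^2)$-well-structured modulator to $\mathcal H$ with $k\le q(C\cdot \mathit{wsn}^{\mathcal H}_{r,c}(G))$ can be found in polynomial time.*

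*Proof.* Construct $G'$ as in Theorem 3 and find a modulator $Y$ in it. Let $I$ index the sets $P'_i$ that meet $Y$. Then $G'-P'_I\in\mathcal H$, and hence $G-P_I\in\mathcal H$. Return the parts $P_i$ with $i\in I$. There are at most $|Y|$ of them. ∎

For example, this gives constant-factor approximations (with the stated increase in $c$) for graphs of bounded treewidth, by [16], and for interval graphs, by [5].

Next, take $\mathcal H=\mathcal Z$ in Theorem 3. Since $\mathit{mod}^{\mathcal Z}$ is the number of vertices, we obtain the following extension of the kernels for modules [15] and for split-modules [10].

**Corollary 1.** *On all graphs, every finite-state problem has a kernel with $O(\mathit{wsn}^{\mathcal Z}_{r,c}(G))$ vertices. The kernel can be made to preserve membership in any fixed finite-state class.*

To use Corollary 1, it suffices to show that a partition into few pieces *exists*. We do this first for dense graph classes, and recall the notions involved.

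A class $\mathcal K$ *transduces* a class $\mathcal B$ if there is a first-order formula $\varphi(x,y)$ such that every graph in $\mathcal B$ is an induced subgraph of the graph that $\varphi$ defines on some $G\in\mathcal K$, expanded by unary predicates. A class is *monadically dependent* if it does not transduce the class of all graphs. Nowhere dense classes and classes of bounded *merge-width* [8] are monadically dependent. The latter include all classes of bounded expansion and all classes of bounded twin-width. We use these notions only through the following facts.

**Fact 4** ([8, 9]). *Bounded merge-width and monadic dependence are preserved by transductions. For a class excluding some $K_{t,t}$ as a subgraph, they imply bounded expansion and nowhere denseness, respectively.*

**Fact 5** ([4, 7]). *For a graph in a class $\mathcal K$ and a vertex set $R$, the number of distinct sets $N(v)\cap R$ is $O(|R|)$ if $\mathcal K$ has bounded merge-width. It is $O(|R|^{1+\varepsilon})$ for every $\varepsilon>0$ if $\mathcal K$ is monadically dependent.*

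**Fact 6** ([20]). *Subgraphs on $m$ vertices have $O(m)$ edges in a class of bounded expansion, and $O(m^{1+\varepsilon})$ edges for every $\varepsilon>0$ in a nowhere dense class.*

Let $\mathcal{SC}_0=\{K_1\}$. Let $\mathcal{SC}_{i+1}$ consist of the graphs obtained from a disjoint union of graphs in $\mathcal{SC}_i$ by complementing the edges within one vertex subset. These classes are nested and closed under nonempty induced subgraphs.

**Fact 7** ([14]). *A class has bounded shrub-depth if and only if its nonempty graphs lie in some $\mathcal{SC}_d$. Classes of bounded treedepth have bounded shrub-depth, and the class of all paths does not.*

**Theorem 5.** *Let $\Pi$ be finite-state, let $\mathcal H$ be a hereditary class of bounded shrub-depth, and let $k=\mathit{wsn}^{\mathcal H}_{r,c}(G)$. Then $\Pi$ has a kernel with*

1. *$O(k)$ vertices on every class $\mathcal K$ of bounded merge-width, and*
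2. *$O(k^{1+\varepsilon})$ vertices, for every $\varepsilon>0$, on every monadically dependent class $\mathcal K$.*

For finite-state problems, this extends the treedepth kernels of [10] and [12] to a larger family of input classes and a smaller parameter. (The results of [12] also cover optimization problems of finite integer index, which we do not treat.) The output need not lie in $\mathcal K$ unless $\mathcal K$ is finite-state. The proof counts neighborhoods level by level, in the spirit of [12].

*Proof.* Put $\eta=1$ in case 1, and fix an arbitrary $\eta>1$ in case 2. We show that $V$ can be partitioned into $O(k^{\eta^4})$ many $(r',c')$-pieces, where $r'$ and $c'$ are constants independent of $\eta$. Corollary 1 then finishes the proof.

Let $X$ be the union of an optimal well-structured modulator $X_1,\dots,X_k$, and let $F=G-X$. We may assume that $F$ is nonempty, so $F\in\mathcal{SC}_d$ for a constant $d\ge1$.

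*Colors.* Give two vertices of $F$ the same *color* if they have the same neighbors in $X$. Let $R$ be the union of row bases of the matrices $M[X_i,V\setminus X_i]$. Then $|R|\le rk$, and the color of a vertex is determined by its neighbors in $R$. By Fact 5, the number $\nu$ of colors is $O(k^\eta)$.

*Cells.* Let $F_0=F$, and let $V(F)$ be the only *$0$-cell*. Suppose that $i<d$, that each $i$-cell induces a graph of $\mathcal{SC}_{d-i}$ in $F_i$, and that $F_i$ has no edges between different $i$-cells. In each $i$-cell, complement a subset so as to obtain a disjoint union of graphs in $\mathcal{SC}_{d-i-1}$. Call the resulting graph $F_{i+1}$, and let $Z_i$ be the union of the complemented subsets. The *$(i+1)$-cells* are the components of $F_{i+1}$.

The cells of all levels form a rooted tree, and the $d$-cells are singletons. Let $z_i$ be the indicator function of $Z_i$. If $\ell$ is the last level at which distinct vertices $u,v\in V(F)$ share a cell, then
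$$M[u,v]=\sum_{i=0}^{\ell}z_i(u)z_i(v).\tag{4}$$
Let $Y$ be a union of cells with a common parent, and let $v\in V(F)\setminus Y$. Then $\ell$ is the same for all $u\in Y$. By (4), $Y$ has cut-rank at most $d$ in $F$. In particular, $\mathit{rw}(F)\le d$.

By Fact 7, connected graphs in $\mathcal{SC}_d$ have bounded diameter. By induction on $i$, adjacency in $F_i$ and the relation "same $i$-cell" are therefore defined by fixed first-order formulas using the predicates $X,Z_0,\dots,Z_{d-1}$. The relation "same color" is first-order definable from $X$.

*Incidence graphs are sparse.* Let $B_i$ be the bipartite graph that joins each $i$-cell to the colors occurring in it. Let $\mathcal B$ be the class of all subgraphs of the graphs $B_i$, over all $G\in\mathcal K$ and all choices above. Let $\mathcal B_2$ consist of its members of minimum degree at least $2$.

We claim that $\mathcal K$ transduces $\mathcal B_2$. Let $B\in\mathcal B_2$ be a subgraph of $B_i$. For each edge of $B$, mark one *witness*, that is, a vertex of the corresponding color in the corresponding cell. Distinct edges have distinct witnesses. Every component of $B$ contains a cycle, so we can assign distinct incident edges to the vertices of $B$. Represent each vertex of $B$ by the witness of its assigned edge. Use further unary predicates to mark the two kinds of representatives and to record $i$. A color representative $x$ and a cell representative $y$ are adjacent in $B$ exactly when some witness has the color of $x$ and lies in the $i$-cell of $y$. This is a first-order condition, which proves the claim.

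If $\mathcal B$ contained every $K_{t,t}$, then $\mathcal B_2$ would contain the $1$-subdivision of every graph of minimum degree at least $2$. Then $\mathcal K$ would transduce all graphs. So $\mathcal B$ excludes $K_{t,t}$ for some constant $t\ge2$. By Fact 4, $\mathcal B_2$ has bounded expansion in case 1 and is nowhere dense in case 2. The same holds for $\mathcal B$, because its graphs arise from their 2-cores by repeatedly adding vertices of degree at most $1$. Thus Facts 5 and 6 apply to $\mathcal B$ with exponent $\eta$.

*Counting.* Let $\deg Q$ be the number of colors in a cell $Q$. Call $Q$ *rich* if it is the $0$-cell or $\deg Q\ge t$. On each level, the cells have $O(\nu^\eta)$ distinct color sets by Fact 5, and a set of at least $t$ colors is shared by fewer than $t$ cells. So there are $O(\nu^\eta)$ rich cells. Applying Fact 6 to the subgraph of each $B_i$ induced by the colors and the rich cells gives
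$$\sum_{Q\text{ rich}}\deg Q=O(\nu^{\eta^2}).$$

Parents of rich cells are rich, and $d$-cells are not rich. Hence the non-rich cells with a rich parent partition $V(F)$. Merge two such cells into one *group* whenever they have the same parent and the same color set. By Fact 5, a rich cell $Q$ is the parent of $O((\deg Q)^\eta)$ groups. The total number of groups is therefore $O(\nu^{\eta^3})=O(k^{\eta^4})$.

A group $Y$ contains fewer than $t$ colors, so $M[Y,X]$ has rank less than $t$. It has cut-rank at most $d$ in $F$, and rank-width at most $d$. Thus the groups and $X_1,\dots,X_k$ form the required partition, with $r'=\max(r,t+d)$ and $c'=\max(c,d)$. ∎

The other kernelization application in [10] concerns modulators to forests in graphs of bounded degree. It extends by way of protrusion decompositions.

**Fact 8** ([18]). *Suppose that $G$ excludes a fixed topological minor and has a modulator of size $k$ to a class of bounded treewidth. Then $V$ has a partition $Y_0,Y_1,\dots,Y_\ell$ with $|Y_0|+\ell=O(k)$, in which each $Y_i$ with $i\ge1$ has bounded treewidth and a bounded number of neighbors outside $Y_i$.*

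**Theorem 6.** *Let $\mathcal H$ be the class of graphs of treewidth at most $t$, and let $\mathcal K$ be the class of graphs excluding a fixed topological minor. Every finite-state problem has a linear kernel on $\mathcal K$ parameterized by $\mathit{wsn}^{\mathcal H}_{r,c}$.*

*Proof.* Split $Y_0$ in Fact 8 into singletons. This shows that $\mathit{wsn}^{\mathcal Z}_{r',c'}=O(\mathit{mod}^{\mathcal H})$ on $\mathcal K$, for some constants $r',c'$. Both $\mathcal H$ and $\mathcal K$ are MSO-definable. By Corollary 1, there is a kernel with $O(\mathit{mod}^{\mathcal H}(G))$ vertices whose output lies in $\mathcal K$ and hence has linearly many edges. Now apply Theorem 3. ∎

## 7 Conclusion

For finite-state problems and hereditary finite-state target classes, a piece of bounded cut-rank and bounded rank-width costs a kernelization no more than a constant number of modulator vertices. This holds even when the pieces are unknown, because a single partition approximates all of them.

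Several questions remain. The exponent of our running time grows with $r$, and we do not know whether this can be avoided. We also do not know whether the rank-width bound $c+5r^2$ in Theorem 2 can be lowered to $c$. Finally, Theorem 3 leaves open whether the approximation condition can be dropped for hereditary classes that are not finite-state.
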